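\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Classification and selection of ground states\\ for the fractional infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limit, as $p\to\infty$, of the first Dirichlet eigenfunction of the fractional $p$-Laplacian. Lindgren and Lindqvist identified the limiting equation and showed that it can have many positive solutions. We find all of them in every bounded domain. In particular, the limiting eigenvalue is simple exactly when the largest inscribed ball is unique. We then determine whether the approximation selects one solution when the domain is convex. In the plane it always does, and the limit is explicit. In every dimension $n\geq3$ we construct a convex domain in which the eigenfunctions do not converge, and we compute all their cluster points.
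\end{abstract}

\section{Introduction}
\subsection{Setting of the problem}
Fix $\alpha\in(0,1)$ and a bounded domain $\Omega\subset\R^n$, $n\geq2$. Let $X$ be the space of continuous functions on $\R^n$ which vanish outside $\Omega$. For $p>2n/\alpha$ we set
$$
Du(x,y)=\frac{u(x)-u(y)}{|x-y|^\alpha},\qquad \E_p(u)=\iint_{\R^n\times\R^n}|Du(x,y)|^p\,dx\,dy,
$$
and we consider the eigenvalue
\begin{equation}\label{eq:min}
\lambda_p=\inf\big\{\E_p(u)\,;\,u\in X,\ \|u\|_{L^p}=1\big\}.
\end{equation}
The energy $\E_p$ is the $p$-th power of the $W^{s,p}$ seminorm with $s=\alpha-n/p$. Since $sp>n$, truncation and mollification show that the functions of finite energy in $X$ form the usual space $W_0^{s,p}(\Omega)$.

The behavior of \eqref{eq:min} for large $p$ is governed by the distance function, the inradius and the high ridge:
$$
\delta(x)=\mathrm{dist}(x,\R^n\setminus\Omega),\qquad R=\max\delta,\qquad \Gamma=\{x\,;\,\delta(x)=R\}.
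$$
With
$$
L^+u(x)=\sup_{y\neq x}Du(y,x),\qquad L^-u(x)=\inf_{y\neq x}Du(y,x),
$$
the limiting equation is
\begin{equation}\label{eq:inf}
\max\big\{L^+u+L^-u,\ L^-u+R^{-\alpha}u\big\}=0\quad\mbox{ in }\Omega .
\end{equation}
It is understood in the viscosity sense. If $\psi\in C^1_c(\R^n)$ satisfies $\psi\geq u$ in $\R^n$ (respectively $\psi\leq u$) and $\psi(x)=u(x)$ at some $x\in\Omega$, then the left hand side of \eqref{eq:inf}, evaluated on $\psi$ at $x$, must be nonnegative (respectively nonpositive). We call a nonnegative solution $u\in X\setminus\{0\}$ a \emph{ground state}.

We will use the following results of Lindgren and Lindqvist \cite{LL} (see also \cite{FP} for the uniqueness of $u_p$).

\begin{theorem}[\cite{LL}]\label{thm:LL}
Problem \eqref{eq:min} has a unique nonnegative minimizer $u_p$, and $\lambda_p^{1/p}\to R^{-\alpha}$ as $p\to\infty$. Every sequence $p_j\to\infty$ has a subsequence along which $u_p$ converges uniformly to a ground state $u$, with $\max u=1$.
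\end{theorem}

It is also shown in \cite{LL} that for every nonempty closed set $F\subset\Gamma$ the function
\begin{equation}\label{eq:UF}
U_F(x)=\frac{\delta(x)^\alpha}{\delta(x)^\alpha+\mathrm{dist}(x,F)^\alpha}
\end{equation}
is a ground state. Uniqueness thus fails as soon as $\Gamma$ has two points, for instance in a rectangle which is not a square. This leaves two questions. Are there other ground states? And does the whole family $u_p$ converge, at least when $\Omega$ is convex? We answer both.

\subsection{Related problems}
The local counterpart of \eqref{eq:inf} is the equation $\min\{|\nabla u|-R^{-1}u,-\Delta_\infty u\}=0$ of Juutinen, Lindqvist and Manfredi \cite{JLM}. Yu \cite{Yu} proved uniqueness for it in a class of domains which includes balls and stadiums. Hynd, Smart and Yu \cite{HSY} showed that uniqueness fails in a dumbbell. For \eqref{eq:inf}, nonuniqueness already occurs in a stadium, so the equation alone cannot identify the limit of $u_p$ there.

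The operator $L^++L^-$ is the H\"older infinity Laplacian of Chambolle, Lindgren and Monneau \cite{CLM}, who solved its Dirichlet problem by an explicit formula. The functions \eqref{eq:UF} are of that type. Our classification is obtained by comparison with them, using the usual doubling of variables \cite{CIL}. It has the same form as the representation of critical solutions of Hamilton--Jacobi equations by their values on the Aubry set \cite{FS}, with $\Gamma$ in the role of that set.

Failure of convergence in a large deviation limit is familiar for Gibbs measures at low temperature, see for instance \cite{ER}. There it is produced by a potential whose shape changes along a sequence of small scales. Our counterexample uses the same idea, within the constraint of convexity.

\section{Main results}
For $z\in\Gamma$ we write
$$
G_z(x)=U_{\{z\}}(x)=\frac{\delta(x)^\alpha}{\delta(x)^\alpha+|x-z|^\alpha}.
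$$
Our first result says that these functions generate all the ground states. It requires no assumption on the boundary.

\begin{theorem}\label{thm:class}
A function $u$ is a ground state if and only if
\begin{equation}\label{eq:rep}
u(x)=\sup_{z\in\Gamma}a(z)G_z(x)
\end{equation}
for some bounded function $a:\Gamma\to[0,\infty)$ which is not identically zero. One can always take $a=u|_\Gamma$. The map $u\mapsto u|_\Gamma$ is a bijection from the ground states onto the functions $\phi:\Gamma\to(0,\infty)$ such that
\begin{equation}\label{eq:harnack}
\phi(z)\leq\big(1+R^{-\alpha}|z-z'|^\alpha\big)\phi(z')\qquad\mbox{for all }z,z'\in\Gamma .
\end{equation}
\end{theorem}

The functions \eqref{eq:UF} correspond to $a=\chi_F$, and $U_\Gamma$ is the largest ground state with maximum $1$. If $z\neq z'$ belong to $\Gamma$ and $G_z(z')<c<1$, then $\max\{G_z,cG_{z'}\}$ is a ground state which is not a multiple of any $U_F$. On the other hand, Theorems \ref{thm:LL} and \ref{thm:class} give:

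\begin{corollary}\label{cor:point}
The ground state is unique up to a constant factor if and only if $\Gamma$ is a single point $z$. In that case $u_p\to G_z$ uniformly as $p\to\infty$.
\end{corollary}

This applies to every strictly convex domain. In a general convex domain $\Gamma$ may contain a segment, and the ground states then form an infinite dimensional cone. Our next result shows that in the plane only one of them is reached.

\begin{theorem}\label{thm:plane}
Let $\Omega\subset\R^2$ be a bounded convex domain. Then, uniformly in $\R^2$,
$$
\lim_{p\to\infty}u_p(x)=\frac{\delta(x)^\alpha}{\delta(x)^\alpha+\mathrm{dist}(x,\Gamma)^\alpha}.
$$
\end{theorem}

The proof rests on an exchange of information between the ridge and the boundary. If a limit were not constant on $\Gamma$, we could slide a part of $u_p$ along the ridge at an exponentially small cost. The graph of the new function would cross that of a multiple of $u_p$ between the ridge and the boundary. Uncrossing the two graphs would gain more energy than the sliding has cost.

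In higher dimensions the cross section of $\Omega$ can change along the ridge, and the conclusion fails.

\begin{theorem}\label{thm:counter}
For every $n\geq3$ there exists a bounded convex domain $\Omega\subset\R^n$, whose high ridge is $\Gamma=\{te_1\,;\,|t|\leq2\}$, with the following property. For every $\alpha\in(0,1)$, the set of cluster points of $u_p$ in the uniform norm, as $p\to\infty$, is exactly
$$
\{G_{te_1}\,;\,|t|\leq1\}.
$$
In particular $u_p$ does not converge, and $U_\Gamma$ is not the limit of any subsequence.
\end{theorem}

We do not address the endpoint $\alpha=1$. We also do not know whether the conclusion of Theorem \ref{thm:plane} holds for all convex polytopes in higher dimensions.

\medskip

\noindent{\bf Notation:} By scaling we assume from now on that $R=1$. We say that $u$ is \emph{touched from above} (respectively \emph{from below}) at $x$ if $u-\zeta$ has a local maximum (respectively minimum) at $x$ for some $C^1$ function $\zeta$. We write
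$$
\Q_p(v)=\E_p(v)-\lambda_p\int_{\R^n}|v|^p\,dx,
$$
so that $\Q_p\geq0$ on $X$ and $\Q_p(Mu_p)=0$ for every constant $M$. The constants $c$ and $C$ never depend on $p$.

\medskip

\noindent{\bf Outline of the rest of the paper:} Theorem \ref{thm:class} is proved in Section \ref{sec:class}. Sections \ref{sec:plane} and \ref{sec:counter}, which are independent of each other, contain the proofs of Theorems \ref{thm:plane} and \ref{thm:counter}. Two technical lemmas are proved in the appendices.

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}
We begin with a pointwise H\"older bound for functions of the form \eqref{eq:rep}.

\begin{lemma}\label{lem:S}
Let $F\subset\Gamma$ be nonempty, let $a:F\to[0,\infty)$ be bounded, and set
$$
S(x)=\sup_{z\in F}\frac{a(z)}{\delta(x)^\alpha+|x-z|^\alpha},\qquad w=\delta^\alpha S=\sup_{z\in F}a(z)G_z .
$$
Then $S$ is continuous, $S\leq\sup a$, and
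\begin{equation}\label{eq:S}
|w(x)-w(y)|\leq S(x)\,|x-y|^\alpha\qquad\mbox{for all }x,y\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
Fix $z\in F$ and let $A=\delta^\alpha$ and $B=|\cdot-z|^\alpha$. Both functions have H\"older seminorm at most $1$, so $A+B\geq A(z)=1$. This gives the continuity of $S$ and its bound. Next, the identity
$$
G_z(x)-G_z(y)=\frac{(A(x)-A(y))B(y)-(B(x)-B(y))A(y)}{(A(x)+B(x))(A(y)+B(y))}
$$
shows that $|G_z(x)-G_z(y)|\leq|x-y|^\alpha/(A(x)+B(x))$. We multiply by $a(z)$ and take the supremum.
\end{proof}

The next lemma, proved in Appendix \ref{app:visc}, allows us to evaluate the equation on $u$ itself.

\begin{lemma}\label{lem:visc}
Let $u$ be a ground state and let $x\in\Omega$.
\begin{itemize}
\item[(i)] If $u$ is touched from below at $x$, then $L^+u(x)\leq-L^-u(x)$.
\item[(ii)] If $x\notin\Gamma$ and $u$ is touched from above at $x$, then
\begin{equation}\label{eq:sub}
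L^+u(x)\geq\frac{u(x)}{\delta(x)^\alpha}.
\end{equation}
\end{itemize}
\end{lemma}

We state the main comparison for an arbitrary subset of the ridge, since this form will be needed in Section \ref{sec:counter}.

\begin{proposition}\label{prop:comp}
Let $u$ be a ground state and let $F\subset\Gamma$ be nonempty and closed. Assume that \eqref{eq:sub} holds at every point of $\Omega\setminus F$ at which $u$ is touched from above. Then
$$
u=\max_{z\in F}u(z)G_z .
$$
\end{proposition}

\begin{proof}
\noindent{\bf Upper bound.} Let $S$ and $w$ be given by Lemma \ref{lem:S} with $a=u|_F$, and suppose that $\max(u-w)>0$. Let $(x_\eps,y_\eps)$ maximize
$$
u(x)-w(y)-\eps^{-1}|x-y|^2 .
$$
Along a subsequence, $x_\eps$ and $y_\eps$ converge to a maximum point $\bar x$ of $u-w$. Since $w\geq u$ on $F$ and outside $\Omega$, we have $\bar x\in\Omega\setminus F$. The function $u$ is touched from above at $x_\eps$. Translating both variables by $h$ and using \eqref{eq:S}, we get
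$$
u(x_\eps+h)-u(x_\eps)\leq w(y_\eps+h)-w(y_\eps)\leq S(y_\eps)|h|^\alpha .
$$
So \eqref{eq:sub} gives $u(x_\eps)\leq\delta(x_\eps)^\alpha S(y_\eps)$ for small $\eps$. In the limit $u(\bar x)\leq w(\bar x)$, a contradiction.

\medskip

\noindent{\bf Lower bound.} Fix $z\in F$. Now let $w=u(z)G_z$, with the corresponding function $S$, and suppose that $\max(w-u)>0$. Let $(x_\eps,y_\eps)$ maximize $w(y)-u(x)-\eps^{-1}|x-y|^2$. Along a subsequence both points converge to a maximum point $\bar x\in\Omega\setminus\{z\}$ of $w-u$. This time $u$ is touched from below at $x_\eps$, and
$$
u(x_\eps+h)-u(x_\eps)\geq w(y_\eps+h)-w(y_\eps)\geq-S(y_\eps)|h|^\alpha .
$$
Lemma \ref{lem:visc}(i) yields $L^+u(x_\eps)\leq S(y_\eps)$. Passing to the limit, we find
$$
u(z)-u(\bar x)\leq S(\bar x)|\bar x-z|^\alpha=u(z)-w(\bar x),
$$
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
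By Lemma \ref{lem:visc}(ii) and Proposition \ref{prop:comp} with $F=\Gamma$, every ground state satisfies \eqref{eq:rep} with $a=u|_\Gamma$.

Conversely, let $u=\delta^\alpha S$ be given by \eqref{eq:rep} and let $x\in\Omega$. By \eqref{eq:S} we have $L^+u(x)\leq S(x)$ and $L^-u(x)\geq-S(x)$. The second inequality is an equality, as we see by taking for $y$ a nearest boundary point. Hence
$$
L^+u+L^-u\leq0,\qquad L^-u+u=-(1-\delta^\alpha)S\leq0,
$$
and the last expression vanishes on $\Gamma$. If $x\notin\Gamma$, let $z_k$ be a maximizing sequence in the definition of $S(x)$. Since $|x-z_k|$ is bounded from below and $u(z_k)\geq a(z_k)$,
$$
L^+u(x)\geq\lim_{k\to\infty}\frac{a(z_k)-\delta(x)^\alpha S(x)}{|x-z_k|^\alpha}=S(x).
$$
So \eqref{eq:inf} holds at every point. It then holds in the viscosity sense, because $L^\pm\psi(x)\geq L^\pm u(x)$ whenever $\psi\geq u$ with equality at $x$, and the reverse inequalities hold when $\psi\leq u$.

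Finally, $G_z(z')=(1+|z-z'|^\alpha)^{-1}$ for $z,z'\in\Gamma$. Condition \eqref{eq:harnack} therefore says exactly that $\sup_z\phi(z)G_z$ agrees with $\phi$ on $\Gamma$, and the last statement follows.
\end{proof}

\section{Proof of Theorem \ref{thm:plane}}\label{sec:plane}
The set $\Gamma$ is convex and has empty interior. If it is a point, Corollary \ref{cor:point} applies. So we assume that $\Gamma=[-l,l]\times\{0\}$ with $l>0$. We then have
\begin{equation}\label{eq:strip}
\Gamma+B_1\subset\Omega\subset\{|x_2|<1\}.
\end{equation}
Indeed, if $e_2$ belonged to $\Omega$, then so would the closed unit disk centered at $\eps e_2$ for small $\eps>0$, contradicting $R=1$. The same applies to $-e_2$. The lines $x_2=\pm1$ are the only possible supporting lines at these two points.

Let $u$ be the uniform limit of $u_p$ along a sequence, to which all limits in this section refer. Set $\phi(t)=u(t,0)$ for $|t|\leq l$. By Theorem \ref{thm:class} we have $u=\delta^\alpha S$, where $S$ is given by Lemma \ref{lem:S} with $a=u|_\Gamma$. Moreover $0<\phi\leq1$, $\max\phi=1$ and $S\leq1$. It is enough to show that $\phi\equiv1$.

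Suppose not. We choose $t_1$ and $r>0$ such that $\phi<1$ on $[t_1-3r,t_1+3r]\subset(-l,l)$. After a reflection, we may assume that $\phi$ takes the value $1$ to the left of this interval, and we set
$$
t_0=\max\{t<t_1\,;\,\phi(t)=1\}<t_1-3r .
$$
Let $\chi$ be the continuous function equal to $1$ for $t\leq t_1-r$, equal to $0$ for $t\geq t_1+r$, and affine in between. For $0<h<r$ we define the homeomorphism
$$
\Psi_h(x)=(x_1+h\chi(x_1),x_2).
$$
It moves points to the right, but never across the line $x_1=t_1+r$. By \eqref{eq:strip} and convexity, $\Psi_h(\Omega)\subset\Omega$. The key step is to show that this deformation has an exponentially small cost.

\begin{proposition}\label{prop:slide}
There exist $h_0\in(0,r)$ and $\theta\in(0,1)$ with the following property. For every $h\in(0,h_0)$ there are nonnegative functions $v_p\in X$ such that $v_p\to u\circ\Psi_h^{-1}$ uniformly and
$$
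\Q_p(v_p)\leq C\theta^p\qquad\mbox{for large }p .
$$
\end{proposition}

We first explain how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Fix $h\in(0,h_0)$, and let $t=t_0+h$ and $v=u\circ\Psi_h^{-1}$. We claim that
\begin{equation}\label{eq:claim}
S(t,1)\leq\phi(t).
\end{equation}
Otherwise there exists $M>0$ such that $M\phi(t)<1<MS(t,1)$. Consider the points $\bar x=(t,0)$ and $\bar y=(t,1-\eps)$. We have
$$
v(\bar x)=\phi(t_0)=1,\qquad v(\bar y)=u(t_0,1-\eps)\leq\eps^\alpha,\qquad u(\bar y)=\eps^\alpha S(\bar y).
$$
We can thus fix $\eps>0$ so small that
\begin{equation}\label{eq:cross}
v(\bar y)<Mu(\bar y)<Mu(\bar x)<v(\bar x)\qquad\mbox{and}\qquad Dv(\bar x,\bar y)>\theta .
\end{equation}

Let $f=\max\{v_p,Mu_p\}$ and $g=\min\{v_p,Mu_p\}$. At every pair $(x,y)$, the numbers $Df$ and $Dg$ lie between $Dv_p$ and $MDu_p$, and they have the same sum as these two numbers. By convexity,
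$$
\Delta_p:=|Dv_p|^p+|MDu_p|^p-|Df|^p-|Dg|^p\geq0 .
$$
Since $f^p+g^p=v_p^p+(Mu_p)^p$ and $f,g\in X$, we obtain
\begin{equation}\label{eq:uncross}
\iint\Delta_p\,dx\,dy=\Q_p(v_p)+\Q_p(Mu_p)-\Q_p(f)-\Q_p(g)\leq C\theta^p .
\end{equation}
On the other hand, \eqref{eq:cross} shows that both $v(\bar x)-Mu(\bar y)$ and $Mu(\bar x)-v(\bar y)$ are positive and strictly smaller than $v(\bar x)-v(\bar y)$. By uniform convergence, there are constants $m_2>m_1>\theta$ and a fixed neighborhood of $(\bar x,\bar y)$ on which, for large $p$,
$$
|Dv_p|\geq m_2,\qquad |Df|\leq m_1,\qquad |Dg|\leq m_1 .
$$
The left hand side of \eqref{eq:uncross} is then at least $c(m_2^p-2m_1^p)$. This contradiction proves \eqref{eq:claim}.

Since $\delta(t,1)=0$, inequality \eqref{eq:claim} reads
$$
\phi(t')\leq\big(1+|t-t'|^2\big)^{\alpha/2}\phi(t)\qquad\mbox{for all }t\in(t_0,t_0+h_0),\ t'\in[-l,l].
$$
Hence $|\log\phi(t)-\log\phi(t')|\leq|t-t'|^2$ for $t,t'\in(t_0,t_0+h_0)$, and $\phi$ is constant on this interval. By continuity the constant is $\phi(t_0)=1$, which contradicts the definition of $t_0$. So $\phi\equiv1$ and $u=U_\Gamma$. The limit does not depend on the sequence, and Theorem \ref{thm:LL} gives the convergence of the whole family.
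\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slide}]
For $k=1,2,3$ we denote by $\Sigma_k$ the slab $\{|x_1-t_1|\leq kr\}$. Its complement consists of two half-planes, which we call the sides of $\Sigma_k$.

\medskip

\noindent{\bf Step 1: Bounds on the limit.} We show that there exists $\theta_0<1$ such that
\begin{equation}\label{eq:theta}
u\leq\theta_0\mbox{ in }\Sigma_3,\qquad |Du(x,y)|\leq\theta_0\mbox{ unless $x$ and $y$ are on the same side of }\Sigma_3 .
\end{equation}
Call $z\in\Gamma$ a peak if $u(z)=1$. If $S(x)=1$, then $\delta(x)^\alpha+|x-z|^\alpha=1$ for some peak $z$. Since $\delta(x)+|x-z|\geq1$ and $\alpha<1$, either $x=z$ or $x$ is a nearest boundary point of $z$. By \eqref{eq:strip}, a nearest boundary point of $z$ satisfies $x_1=z_1$ if $|z_1|<l$, and $\pm x_1\geq l$ if $z_1=\pm l$. There are no peaks in $\Sigma_3$, so $x$ is on the same side of $\Sigma_3$ as $z$.

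It follows that $S<1$ in $\Sigma_3$. Since $S$ is continuous and tends to $0$ at infinity, $\sup_{\Sigma_3}S<1$. Together with $u\leq S$ and \eqref{eq:S}, this gives the first bound in \eqref{eq:theta}, and the second one when $x$ or $y$ is in $\Sigma_3$.

It remains to consider the closed set of pairs with $x_1\leq t_1-3r$ and $y_1\geq t_1+3r$. There $Du$ is continuous and tends to $0$ at infinity, so it is enough to exclude $|Du(x,y)|=1$. In that case \eqref{eq:S} forces $S(x)=S(y)=1$. Since $u(x)\neq u(y)$, one of the two points is a peak and the other is a boundary point at distance $1$ from it. They are then on the same side of $\Sigma_3$, a contradiction.

\medskip

\noindent{\bf Step 2: Modification in the slab.} Uniform convergence does not control $Du_p$ near the diagonal, so we first replace $u_p$ by $u$ in $\Sigma_2$. Let $\eps_p=\|u_p-u\|_\infty$. Let $\omega:\R^2\to[0,1]$ be a Lipschitz function equal to $0$ in $\Sigma_2$ and to $1$ outside $\Sigma_3$. We set
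$$
\tilde u_p=\min\big\{\max\{u_p,u-\eps_p\omega\},\,u+\eps_p\omega\big\}.
$$
This is a nonnegative element of $X$. It equals $u$ in $\Sigma_2$ and $u_p$ outside $\Sigma_3$, and
$$
|\tilde u_p-u|\leq\eps_p,\qquad |D\tilde u_p|\leq\max\{|Du_p|,\,|Du|+C\eps_p\}.
$$
Fix $\theta_0<\theta_1<\theta<1$, and let $\mathcal P$ be the set of pairs lying on the same side of $\Sigma_1$. For large $p$ we have
\begin{equation}\label{eq:tilde}
|D\tilde u_p|\leq\max\{|Du_p|,\theta_1\}\ \mbox{ in }\mathcal P,\qquad |D\tilde u_p|\leq\theta_1\ \mbox{ outside }\mathcal P .
\end{equation}
Indeed, for a pair in $\mathcal P$, either both points are outside $\Sigma_3$ and $D\tilde u_p=Du_p$, or the bound on $Du$ in \eqref{eq:theta} applies. For a pair outside $\mathcal P$ that bound always applies. Moreover, either both points are in $\Sigma_2$, where $\tilde u_p=u$, or $|x-y|\geq r$, in which case $|D\tilde u_p-Du|\leq2\eps_pr^{-\alpha}$.

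\medskip

\noindent{\bf Step 3: Sliding.} We define $v_p=\tilde u_p\circ\Psi_h^{-1}$, which belongs to $X$ because $\Psi_h(\Omega)\subset\Omega$. The map $\Psi_h$ is a translation on each side of $\Sigma_1$, its Jacobian is at most $1$, and
$$
|\Psi_h(x)-\Psi_h(y)|\geq\Big(1-\frac h{2r}\Big)|x-y| .
$$
We choose $h_0\in(0,r)$ so that $\theta_1(1-h_0/2r)^{-\alpha}\leq\theta$. Changing variables and using \eqref{eq:tilde}, we get
$$
\E_p(v_p)\leq\E_p(u_p)+2\int_\Omega\int_{\R^2}\min\{\theta,C|x-y|^{-\alpha}\}^p\,dy\,dx\leq\lambda_p+C\theta^p .
$$
By the first bound in \eqref{eq:theta}, for large $p$,
$$
\int v_p^p\,dx\geq\int_{\R^2\setminus\Sigma_3}u_p^p\,dx\geq1-|\Omega|\,\theta_1^p .
$$
Hence $\Q_p(v_p)\leq C\theta^p+|\Omega|\lambda_p\theta_1^p$. Since $\lambda_p^{1/p}\to1$ and $\theta_1<\theta$, the result follows.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}
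The energy of $u\in X$ can be written as
$$
\E_p(u)=\iint_{\Omega\times\Omega}|Du|^p\,dx\,dy+2\int_\Omega\kappa_p|u|^p\,dx,\qquad \kappa_p(x)=\int_{\R^n\setminus\Omega}\frac{dy}{|x-y|^{\alpha p}} .
$$
In a convex domain $\kappa_p^{1/p}\to1$ at every point of $\Gamma$, so the limiting equation does not distinguish between these points. We will see that the limit of $u_p$ is nevertheless sensitive to constant factors in $\kappa_p$.

\subsection{A selection criterion}
We need a sharp upper bound on the eigenvalue.

\begin{lemma}\label{lem:upper}
If $\Omega$ is convex and $z\in\Gamma$, then $\lambda_p\leq(2+o(1))\kappa_p(z)$ as $p\to\infty$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(\alpha,1)$ and $\beta\in(1,1/\gamma)$, and let $\ell=p^{-\beta}$. We use the test function
$$
g(x)=\frac{\delta(x)^\gamma}{\delta(x)^\gamma+|x-z|^\gamma}.
$$
Lemma \ref{lem:S}, with $\gamma$ in place of $\alpha$, gives $|g(x)-g(y)|\leq|x-y|^\gamma$. Therefore
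$$
|Dg(x,y)|\leq|g(x)-g(y)|^{1-\alpha/\gamma}.
$$
Let $C_0=1+(\mathrm{diam}\,\Omega)^\gamma$ and $p_0=2n/\alpha$. The pairs with $|g(x)-g(y)|\leq1-\ell^\gamma/C_0$ contribute to $\E_p(g)$ at most
$$
(1-\ell^\gamma/C_0)^{(1-\alpha/\gamma)(p-p_0)}\,\E_{p_0}(g)\leq C\exp(-cp^{1-\beta\gamma}).
$$
If instead $g(x)-g(y)>1-\ell^\gamma/C_0$, then $|x-z|<\ell$ and $\delta(y)<\ell$. For small $\ell$ such a pair satisfies $|y-z|\geq1/2$, hence $|x-y|\geq(1-2\ell)|y-z|$. By convexity, $\delta\geq\ell$ on $z+(1-\ell)(\Omega-z)$, and so
$$
\int_{\{\delta<\ell\}}\frac{dy}{|y-z|^{\alpha p}}\leq(1-\ell)^{n-\alpha p}\kappa_p(z).
$$
Since $p\ell\to0$, we deduce
$$
\E_p(g)\leq(2+o(1))\,\kappa_p(z)\int g^p\,dx+C\exp(-cp^{1-\beta\gamma}).
$$
The last term is negligible compared with the first. Indeed, $g\geq1-|x-z|^\gamma$ gives $\int g^p\geq cp^{-n/\gamma}$. Also $\kappa_p(z)\geq cp^{-n}$, because the complement of $\Omega$ contains a half-space at distance $1$ from $z$.
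\end{proof}

The next proposition shows that a point of the ridge where $2\kappa_p$ exceeds $\lambda_p$ by a fixed factor behaves, in the limit, like a point outside the ridge.

\begin{proposition}\label{prop:inactive}
Assume that $u_p\to u$ uniformly along a sequence, and let $x_0\in\Gamma$. Assume that there are $c_0>0$ and a neighborhood of $x_0$ in which
\begin{equation}\label{eq:gap}
2\kappa_p\geq(1+c_0)\lambda_p
\end{equation}
for all large $p$ in the sequence. If $u$ is touched from above at $x_0$, then $L^+u(x_0)\geq u(x_0)$.
\end{proposition}

\begin{proof}
Suppose that $L^+u(x_0)<m<m'<u(x_0)$. Note that $m>0$, since $L^+u\geq0$. All balls below are centered at $x_0$. There are $r>0$ and a $C^1$ function $\zeta$ with $\zeta(x_0)=u(x_0)$ and $\zeta>u$ in $\overline{B_r}\setminus\{x_0\}$. Reducing $r$, we may assume that $\overline{B_r}\subset\Omega$, that \eqref{eq:gap} holds in $B_r$, and, since $\alpha<1$, that $|D\zeta|\leq m$ in $B_r\times B_r$.

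By continuity and uniform convergence, there exists $\rho\in(0,r/2)$ such that, for large $p$,
\begin{equation}\label{eq:local}
u_p(x)\geq m'\quad\mbox{and}\quad Du_p(x,y)\geq-m\qquad\mbox{for all }x\in B_\rho,\ y\notin B_r .
\end{equation}
Choose $\eta>0$ such that $u-\zeta<-2\eta$ in $\overline{B_r}\setminus B_\rho$. Let $\varphi=(u_p-\zeta+\eta)_+$ in $B_r$ and $\varphi=0$ elsewhere. For large $p$, the function $\varphi$ vanishes outside $B_\rho$, has finite energy and is not identically zero. With $\Theta(t)=|t|^{p-2}t$, the Euler--Lagrange equation gives
\begin{equation}\label{eq:EL}
\iint\Theta(Du_p)\,D\varphi\,dx\,dy=\lambda_p\int u_p^{p-1}\varphi\,dx .
\end{equation}

We split the left hand side into three parts. In $B_r\times B_r$ we have $(Du_p-D\zeta)D\varphi\geq0$, and thus
$$
\Theta(Du_p)\,D\varphi\geq\Theta(D\zeta)\,D\varphi\geq-m^{p-1}\,\frac{\varphi(x)+\varphi(y)}{|x-y|^\alpha}.
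$$
These pairs contribute at least $-Cm^{p-1}\int\varphi$. By \eqref{eq:local}, the same bound holds for the pairs with one point in $B_r$ and the other in $\Omega\setminus B_r$. The pairs with one point outside $\Omega$ contribute exactly $2\int\kappa_pu_p^{p-1}\varphi$. Combining \eqref{eq:gap}, \eqref{eq:local} and \eqref{eq:EL}, we obtain
$$
c_0\lambda_p\,(m')^{p-1}\leq Cm^{p-1}.
$$
This is impossible for large $p$, because $\lambda_p^{1/p}\to1$.
\end{proof}

\subsection{Construction of the domain}
We write the points of $\R^n$ as $(t,r,y)\in\R\times\R\times\R^{n-2}$. For a small $\eps>0$, let
$$
T(\sigma)=\sin\big(\eps\log(1+\sigma^2)\big),\qquad b(\sigma)=\frac12+\frac{\sigma^2}{200}.
$$
For $|t|<3$ we define
$$
\psi(t,r)=r^2\,b\big(t-T(\log|r|)\big)\quad\mbox{if }r\neq0,\qquad\psi(t,0)=0,
$$
and we set
\begin{equation}\label{eq:Omega}
\Omega=\{(t,r,y)\,;\,|t|<3,\ |y|^2+\psi(t,r)<1\}.
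\end{equation}
The argument of $b$ stays in $[-4,4]$, where $\frac12\leq b\leq0.58$, $|b'|\leq0.04$ and $b''=0.01$. The function $T$ satisfies $|T'|+|T''|\leq C\eps$, and $T'(\sigma)\to0$ as $\sigma\to-\infty$.

For $r\neq0$ we compute
$$
\psi_{tt}=r^2b'',\qquad\psi_{tr}=r(2b'-b''T'),\qquad\psi_{rr}=2b-3b'T'+b''(T')^2-b'T'' .
$$
Hence
$$
r^{-2}\det\nabla^2\psi=2bb''-4(b')^2+O(\eps)\geq0.0036-C\eps .
$$
We fix $\eps$ so that this is positive. Since $\psi$ is $C^1$ across $r=0$, it is convex, and $\Omega$ is a bounded convex domain.

The domain $\Omega$ contains the cylinder $\{|t|<3,\ r^2+|y|^2<1\}$ and is contained in $\{|y|<1\}$, so $R=1$. The center of a unit ball in $\Omega$ must satisfy $y=0$ and $|t|\leq2$. The closure of such a ball contains points with $|y|=1$ and the same coordinates $(t,r)$ as the center, which forces $r=0$. Therefore $\Gamma=\{te_1\,;\,|t|\leq2\}$.

At distance $|r|$ from the contact set $\{r=0,\ |y|=1\}$, the domain is widest at $t=T(\log|r|)$. The kernel $|x-y|^{-\alpha p}$ sees the boundary at the scale $|r|\sim p^{-1/2}$, so the minimum point of $\kappa_p$ moves back and forth along the ridge. The following lemma, proved in Appendix \ref{app:kappa}, makes this precise. We set $q=\alpha p$ and
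$$
\tau_p=T\big(-\tfrac12\log q\big).
$$

\begin{lemma}\label{lem:kappa}
There exists $c_n>0$ with the following property. Let $p\to\infty$ along a sequence for which $\tau_p\to t_0$, and let $x_p\in\Omega$ converge to $t_1e_1\in\Gamma$. Then
\begin{equation}\label{eq:kappa}
\liminf q^2\kappa_p(x_p)\geq\frac{c_n}{\sqrt{1-b(t_1-t_0)}},\qquad \lim q^2\kappa_p(t_0e_1)=\frac{c_n}{\sqrt{1-b(0)}} .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Consider a sequence along which $\tau_p\to t_0\in[-1,1]$ and $u_p\to u$ uniformly, and let $z=t_0e_1$. Lemmas \ref{lem:upper} and \ref{lem:kappa} give
$$
\limsup q^2\lambda_p\leq\frac{2c_n}{\sqrt{1-b(0)}} .
$$
The function $b$ has a strict minimum at $0$. So the first part of \eqref{eq:kappa}, which holds for every choice of $x_p$ and along every subsequence, shows that \eqref{eq:gap} is satisfied near each $x_0\in\Gamma\setminus\{z\}$ with some $c_0>0$. By Proposition \ref{prop:inactive} and Lemma \ref{lem:visc}(ii), inequality \eqref{eq:sub} holds at every point of $\Omega\setminus\{z\}$ at which $u$ is touched from above. Proposition \ref{prop:comp} with $F=\{z\}$ now gives $u=u(z)G_z$. Since $\max u=1$, we conclude that $u=G_z$.

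The cluster points of $\tau_p$ as $p\to\infty$ fill exactly the interval $[-1,1]$. Together with the compactness in Theorem \ref{thm:LL}, this proves the theorem.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:visc}}\label{app:visc}
Assume that $u$ is touched from above at $x$. Then there are $r_0>0$ and a $C^1$ function $\zeta$ with $\zeta(x)=u(x)$ and $\zeta\geq u+|\cdot-x|^2$ in $B_{r_0}(x)$. Given $\eps>0$, choose $r<r_0/2$ such that $\zeta\leq u+\eps$ in $B_{2r}(x)$. Choose also $\vartheta\in C_c^\infty(\R^n)$ with
$$
u\leq\vartheta\leq u+\min\{\eps,r^2\},
$$
and a cut-off function $\chi$ supported in $B_{2r}(x)$, with $0\leq\chi\leq1$ and $\chi=1$ in $B_r(x)$. The function $\psi_\eps=\chi\zeta+(1-\chi)\vartheta$ belongs to $C_c^1(\R^n)$ and satisfies
$$
u\leq\psi_\eps\leq u+\eps,\qquad\psi_\eps(x)=u(x),\qquad\psi_\eps\leq\zeta\ \mbox{ in }B_{r_0}(x).
$$
For every small $\rho>0$, we treat the cases $|y-x|\leq\rho$ and $|y-x|>\rho$ separately and get
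$$
L^+\psi_\eps(x)\leq\max\{C\rho^{1-\alpha},\,L^+u(x)+\eps\rho^{-\alpha}\}.
$$
Letting $|y|\to\infty$ in the definition of $L^\pm$ shows that $L^+u\geq0\geq L^-u$. Using the pointwise convergence of $\psi_\eps$ for $L^-$, we deduce
\begin{equation}\label{eq:limsup}
\limsup_{\eps\to0}L^\pm\psi_\eps(x)\leq L^\pm u(x).
\end{equation}

To prove (ii), we may assume that $u(x)>0$. We have $L^-u(x)\leq-u(x)/\delta(x)^\alpha$ and $\delta(x)<1$, so \eqref{eq:limsup} gives $L^-\psi_\eps(x)+\psi_\eps(x)<0$ for small $\eps$. The equation then forces $L^+\psi_\eps(x)\geq-L^-\psi_\eps(x)$, and \eqref{eq:sub} follows from \eqref{eq:limsup}.

For (i), the same construction applied to $-u$ gives test functions $\psi_\eps\leq u$ with $\psi_\eps(x)=u(x)$ and $\liminf L^\pm\psi_\eps(x)\geq L^\pm u(x)$. It remains to pass to the limit in $L^+\psi_\eps(x)\leq-L^-\psi_\eps(x)$.

\section{Proof of Lemma \ref{lem:kappa}}\label{app:kappa}
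We first reduce to points on the axis. Each section of $\Omega$ at fixed $t$ is convex and symmetric with respect to the origin of $\R^{n-1}$. By Anderson's inequality \cite{And}, among the balls of $\R^{n-1}$ with a given radius, the one centered at the origin has the largest intersection with such a section. Writing the kernel as a superposition of characteristic functions of balls and integrating in $t$, we obtain
$$
\kappa_p(t,r,y)\geq\kappa_p(te_1).
$$
We may therefore assume that $x_p=t_pe_1$ with $t_p\to t_1$.

We split the complement of $\Omega$ into three regions:
$$
\{|t|\geq3\},\qquad\{|t|<3,\ |r|\geq1/2\},\qquad\{|t|<3,\ |r|<1/2\}.
$$
The first region gives a nonnegative contribution. This contribution is exponentially small in $q$ when $x_p=t_0e_1$, since $|t_0|\leq1$. In the second region the squared distance to $x_p$ is at least $1+r^2-\psi\geq1.1$, so its contribution is always exponentially small.

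In the third region we use the variables $(\xi,\eta,\sigma)$ defined by
$$
t=t_p+q^{-1/2}\xi,\qquad r=q^{-1/2}\eta,\qquad|y|^2=1-\psi(t,r)+\sigma/q,\qquad\sigma\geq0 .
$$
After integration over the direction of $y$, the contribution of this region is
$$
\frac{|S^{n-3}|}{2q^2}\iiint|y|^{n-4}\Big(1+\frac{\xi^2+(1-b)\eta^2+\sigma}{q}\Big)^{-q/2}\,d\xi\,d\eta\,d\sigma,
$$
where $|S^0|=2$, the function $b$ is evaluated at $t-T(\log|r|)$, and the domain of integration exhausts $\R^2\times[0,\infty)$. For fixed $(\xi,\eta,\sigma)$ with $\eta\neq0$, we have $|y|\to1$. Also $T(\log|r|)-\tau_p\to0$, because $T'$ tends to zero at $-\infty$. So the value of $b$ converges to $b(t_1-t_0)$.

In this region $3/4\leq|y|^2\leq1+\sigma$ and $1-b\geq0.42$. Moreover $(1+A/q)^{-q/2}$ is nonincreasing in $q$ for $A\geq0$. Dominated convergence thus applies, and $q^2$ times the contribution tends to
$$
\frac{|S^{n-3}|}{2}\int_0^\infty\iint_{\R^2}e^{-\frac12(\xi^2+(1-b(t_1-t_0))\eta^2+\sigma)}\,d\xi\,d\eta\,d\sigma=\frac{2\pi|S^{n-3}|}{\sqrt{1-b(t_1-t_0)}} .
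$$
This proves \eqref{eq:kappa} with $c_n=2\pi|S^{n-3}|$.

\end{document}
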